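\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stirlingb}[2]{\mathrm{B}\mkern-2mu\stirling{#1}{#2}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Ins}{Ins}
\DeclareMathOperator{\Mrg}{Mrg}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\br}{\mathrm{br}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Random Convex Hulls via Merging Steps]
{Absorption Probabilities for Random Walks:
A Short Proof by Inserting and Merging Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
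Kabluchko, Vysotsky and Zaporozhets computed the probability that the
origin lies in the convex hull of a $d$-dimensional random walk with
symmetrically exchangeable increments and partial sums in general
position. We prove their formula by a single induction on the number of
steps. The induction rests on an exact identity between the walks
obtained by inserting a new step and those obtained by merging it with an
existing step. The only geometric fact needed is that a convex set with
points on both sides of a hyperplane meets the hyperplane. The same
argument gives the formula for random bridges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statement of results}
Consider a random walk on the line whose increments are i.i.d., symmetric
and continuously distributed. Sparre Andersen~\cite{SA49} showed that its
first $n$ positions are all positive with probability
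$(2n-1)!!/(2^nn!)$, whatever the law of the increments. Twice this number
is the probability that the convex hull of these positions misses the
origin. In this form the result was extended to the plane by Vysotsky and
Zaporozhets~\cite{VZ18}, and to every dimension by Kabluchko, Vysotsky
and Zaporozhets~\cite{KVZ17}.

To state their theorem, write $[n]:=\{1,\dots,n\}$ and define the numbers
$\stirlingb{n}{k}$, for $n\geq1$ and $k\in\mathbb Z$, by
\begin{equation}\label{eq:B}
    \sum_{k\in\mathbb Z}\stirlingb{n}{k}z^k=(z+1)(z+3)\cdots(z+2n-1).
\end{equation}

\begin{theorem}[Absorption formula for walks]\label{thm:main}
Fix $d\geq1$ and $n\geq d+1$. Put $S_k:=\xi_1+\dots+\xi_k$, where
$\xi_1,\dots,\xi_n$ are random vectors in $\R^d$, not necessarily
independent, with the following two properties.
\begin{itemize}
\item[(i)] \emph{Symmetric exchangeability:} The law of
$(\eps_1\xi_{\sigma(1)},\dots,\eps_n\xi_{\sigma(n)})$ is the same for all
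permutations $\sigma$ of $[n]$ and all $\eps\in\{\pm1\}^n$.
\item[(ii)] \emph{General position:} Any $d$ of the vectors
$S_1,\dots,S_n$ are almost surely linearly independent.
\end{itemize}
Then
\begin{align}
    \pr\big(0\in\Conv(S_1,\dots,S_n)\big)
    &=\frac{2}{2^nn!}\sum_{r\geq0}\stirlingb{n}{d+1+2r},\label{eq:p}\\
    \pr\big(0\notin\Conv(S_1,\dots,S_n)\big)
    &=\frac{2}{2^nn!}\sum_{r\geq0}\stirlingb{n}{d-1-2r}.\label{eq:q}
\end{align}
\end{theorem}

The original proof~\cite{KVZ17} counts the Weyl chambers met by a generic
subspace, using the theorems of Whitney and Zaslavsky and the
characteristic polynomial of the arrangement of type $B_n$. Petrov,
Randon-Furling and Zaporozhets~\cite{PRZ23} approached the formula
through generating functions and the conic Gauss--Bonnet formula. The two
most recent proofs reduce it to Wendel's theorem~\cite{Wendel62}.
Kabluchko and Tarasov~\cite{KT26} show by a wall-crossing argument that
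the answer does not depend on the increments. They then evaluate it on
lacunary increments by means of permutation records and Wendel's formula.
Bolotin and Zaporozhets~\cite{BZ26} use a permutation-averaging identity
for valuations on polytopes to pass from partial sums to sums over the
cycles of a permutation, a step that needs neither symmetry nor general
position. Theorem~\ref{thm:main} then follows from Wendel's formula, the
distribution of the number of cycles, and an identity between Stirling
numbers.

The aim of this note is a proof that uses none of these results. Instead
of reducing Theorem~\ref{thm:main} to Wendel's theorem, we show that the
elementary induction behind Wendel's theorem proves
Theorem~\ref{thm:main} directly, once its single hyperplane cut is
replaced by $2n-1$ cuts.

\subsection{Outline of the method}
Call a deterministic walk \emph{absorbing} if the convex hull of its
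partial sums contains the origin. Take any walk with $n-1$ steps and a
vector $x\neq0$. There are $2n$ ways to insert $x$ or $-x$ as a new step.
We compare the resulting walks with the following $2n$ shorter ones:
\begin{itemize}
\item the original walk;
\item the $2n-2$ walks in which $x$ or $-x$ is added to one existing step;
\item the projection of the original walk onto $x^\perp$.
\end{itemize}
The main observation is that \emph{the two lists contain equally many
absorbing walks}. The second list has $2n-1$ walks in dimension $d$ and
one in dimension $d-1$. So the number $N_{n,d}$ of absorbing signed
permutations of $n$ generic vectors in $\R^d$ satisfies
\begin{equation}\label{eq:rec}
    N_{n,d}=(2n-1)N_{n-1,d}+N_{n-1,d-1}.
\end{equation}
One induction shows both that this number does not depend on the vectors
and that it has the required value.

Several of the ideas involved come from earlier work. The description of
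absorption by linear relations with monotone coefficients is
from~\cite{KVZ17}. Kabluchko and Tarasov~\cite[Section~6]{KT26}
derive~\eqref{eq:rec} by inserting a sufficiently \emph{small} vector and
projecting along it. That argument is the closest to ours, but it
presupposes distribution-freeness, which is what allows one step to be
taken small. The new point here is that the merged walks make the count
exact for a vector of any size, so that nothing has to be known in
advance. Counting regions one cut at a time goes back to Schl\"afli,
see~\cite[Lemma~8.2.1]{SW08}, and is known in the theory of arrangements
as deletion--restriction. Cover~\cite{Cover67} obtained a recurrence of
the same kind for the orderings of a point set induced by linear
functionals. Finally, the additivity expressed by~\eqref{eq:onecut} below
is the classical valuation property of the indicator of nonemptiness,
which is also used in~\cite{BZ26}.

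\subsection{Organization of the paper}
Section~\ref{sec:cut} contains the cutting lemma and illustrates it on
Wendel's formula. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:walk}. Section~\ref{sec:bridge} is a supplement on
bridges.

\section{The cutting lemma and Wendel's formula}\label{sec:cut}

Given a set $C$ and a condition $P$ on its points, let $[P]_C$ be $1$ if
some point of $C$ satisfies $P$, and $0$ otherwise.

\begin{lemma}[Ordered cuts]\label{lem:cut}
Let $C$ be a convex subset of a real vector space, and let
$t,c_1,\dots,c_r$ be linear functions with $c_1\leq\dots\leq c_r$ on $C$.
Put $c_0:=-\infty$ and $c_{r+1}:=+\infty$. Then
\[
    \sum_{j=0}^{r}[c_j\leq t\leq c_{j+1}]_C
    =\ind_{\{C\neq\emptyset\}}+\sum_{j=1}^{r}[t=c_j]_C.
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq r$ we have
\begin{equation}\label{eq:onecut}
    [c_{j-1}\leq t\leq c_j]_C+[t\geq c_j]_C=[t\geq c_{j-1}]_C+[t=c_j]_C.
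\end{equation}
Indeed, the conditions on the left define two subsets of $C$, and those
on the right define their union and their intersection. If one of the two
subsets is empty, \eqref{eq:onecut} is clear. Otherwise $t-c_j$ vanishes
somewhere on a segment joining them, and both sides equal $2$.
Summing~\eqref{eq:onecut} over $j$ and cancelling proves the lemma.
\end{proof}

\begin{remark}[One cut gives Wendel's formula]
The following illustration is not used later. Let $x_1,\dots,x_n\in\R^d$
be such that any $\min(n,d)$ of them are linearly independent. Wendel's
formula says that $0\in\Conv(\eps_1x_1,\dots,\eps_nx_n)$ for exactly
$W_{n,d}:=2\sum_{j\geq d}\binom{n-1}{j}$ choices of signs. This is clear
if $n=1$ or $d=0$. Otherwise put $y_i:=\eps_ix_i$ for $i<n$, let $\pi$ be
the orthogonal projection onto $x_n^\perp$, and cut the convex set
\[
    \Big\{(a,t)\in[0,\infty)^{n-1}\times\R:\
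    \sum_i a_i=1,\ \sum_i a_iy_i+tx_n=0\Big\}
\]
at $t=0$. Lemma~\ref{lem:cut} gives
\[
    \sum_{\eta=\pm1}\ind_{\{0\in\Conv(y_1,\dots,y_{n-1},\eta x_n)\}}
    =\ind_{\{0\in\Conv(\pi y_1,\dots,\pi y_{n-1})\}}
    +\ind_{\{0\in\Conv(y_1,\dots,y_{n-1})\}}.
\]
Sum over $\eps_1,\dots,\eps_{n-1}$. By induction and Pascal's rule, the
result is $W_{n-1,d-1}+W_{n-1,d}=W_{n,d}$.
\end{remark}

\section{Convex hulls of random walks}\label{sec:walk}

Let $X=(x_1,\dots,x_n)$ be a tuple of vectors in a Euclidean space of
dimension $d\geq0$, with partial sums $s_k:=x_1+\dots+x_k$. Let
$\mathfrak B_n$ be the set of the $2^nn!$ signed permutations
$g=(\sigma,\eps)$, and write
$gX:=(\eps_1x_{\sigma(1)},\dots,\eps_nx_{\sigma(n)})$. Put
\[
    h(X):=\ind_{\{0\in\Conv(s_1,\dots,s_n)\}},
    \qquad
    N(X):=\sum_{g\in\mathfrak B_n}h(gX).
\]
A \emph{signed sum} over a nonempty set $A\subseteq[n]$ is a vector of
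the form $\sum_{i\in A}\pm x_i$. We say that $X$ is \emph{regular} if any
$j\leq d$ signed sums over pairwise disjoint sets are linearly
independent. For $d=0$ this condition is void.

\begin{theorem}[Walks: Combinatorial version]\label{thm:comb}
Let $n\geq1$ and $d\geq0$. Every regular $n$-tuple $X$ in dimension $d$
satisfies
\[
    N(X)=N_{n,d}:=2\sum_{r\geq0}\stirlingb{n}{d+1+2r}.
\]
\end{theorem}

We first prove the identity announced in the introduction. For a tuple
$Y=(y_1,\dots,y_m)$ with $m\geq1$, a vector $x\neq0$ and a sign
$\eta=\pm1$, define the inserted and the merged tuples
\begin{align*}
    \Ins_k^\eta Y&:=(y_1,\dots,y_k,\ \eta x,\ y_{k+1},\dots,y_m),
    &&0\leq k\leq m,\\
    \Mrg_k^\eta Y&:=(y_1,\dots,y_{k-1},\ y_k+\eta x,\ y_{k+1},\dots,y_m),
    &&1\leq k\leq m.
\end{align*}
Let $\pi$ be the orthogonal projection onto $x^\perp$, and put
$\pi Y:=(\pi y_1,\dots,\pi y_m)$.

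\begin{proposition}[Inserting versus merging]\label{prop:key}
For every $Y$ and every $x\neq0$,
\begin{equation}\label{eq:key}
    \sum_{k=0}^{m}\sum_{\eta=\pm1}h(\Ins_k^\eta Y)
    =h(\pi Y)+h(Y)+\sum_{k=1}^{m}\sum_{\eta=\pm1}h(\Mrg_k^\eta Y).
\end{equation}
\end{proposition}

\begin{proof}
For any tuple $X=(x_1,\dots,x_n)$, summation by parts gives
$\sum_ia_ix_i=\sum_k(a_k-a_{k+1})s_k$, where $a_{n+1}:=0$. Hence
\begin{equation}\label{eq:abel}
    h(X)=1\iff\sum_ia_ix_i=0
    \text{ for some }a_1\geq\dots\geq a_n\geq0\text{, not all zero}.
\end{equation}
Consider the convex set
\[
    C:=\Big\{(a,t)\in\R^m\times\R:\
    a_1\geq\dots\geq a_m\geq0,\ \ a_1>0,\ \ \sum_ia_iy_i+tx=0\Big\}.
\]
With $a_0:=+\infty$ and $a_{m+1}:=0$, criterion~\eqref{eq:abel} says that
\begin{align*}
    h(\pi Y)&=\ind_{\{C\neq\emptyset\}},
    &h(\Mrg_k^\eta Y)&=[t=\eta a_k]_C,\\
    h(Y)&=[t=0]_C,
    &h(\Ins_k^\eta Y)&=[a_k\geq\eta t\geq a_{k+1}]_C.
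\end{align*}
In the last equality, $\eta t$ is the coefficient of the inserted step
$\eta x$. The requirement $a_1>0$ excludes no nontrivial relation there,
because $a=0$ forces $tx=0$ and thus $t=0$. Now~\eqref{eq:key} is
Lemma~\ref{lem:cut} for the $2m+1$ linear functions
\[
    -a_1\leq\dots\leq-a_m\leq0\leq a_m\leq\dots\leq a_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Setting $z=\pm1$ in~\eqref{eq:B} gives
\begin{equation}\label{eq:parity}
    2\sum_{k\text{ odd}}\stirlingb{n}{k}
    =2\sum_{k\text{ even}}\stirlingb{n}{k}=2^nn!.
\end{equation}
Splitting off the last factor in~\eqref{eq:B} gives
$\stirlingb{n}{k}=(2n-1)\stirlingb{n-1}{k}+\stirlingb{n-1}{k-1}$, so the
numbers $N_{n,d}$ satisfy~\eqref{eq:rec} for $n\geq2$ and $d\geq1$.

We use induction on $n$, for all $d$ at once. If $d=0$, then
$N(X)=2^nn!=N_{n,0}$ by~\eqref{eq:parity}. If $n=1$ and $d\geq1$, then
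$x_1\neq0$ and $N(X)=0=N_{1,d}$. Now let $n\geq2$ and $d\geq1$. Put
$X':=(x_1,\dots,x_{n-1})$ and $x:=x_n$, which is nonzero by regularity.

\smallskip
\emph{Summing the identity.}
Sum~\eqref{eq:key} over the tuples $Y=gX'$ with
$g=(\sigma,\eps)\in\mathfrak B_{n-1}$. On the left, each signed
permutation of $X$ appears exactly once. On the right, we have
$\pi(gX')=g(\pi X')$ and
$\Mrg_k^\eta(gX')=g\big(\Mrg_{\sigma(k)}^{\eps_k\eta}X'\big)$, and for
fixed $g$ the map $(k,\eta)\mapsto(\sigma(k),\eps_k\eta)$ permutes
$[n-1]\times\{\pm1\}$. Therefore
\begin{equation}\label{eq:N}
    N(X)=N(\pi X')+N(X')
    +\sum_{k=1}^{n-1}\sum_{\eta=\pm1}N(\Mrg_k^\eta X').
\end{equation}

\smallskip
\emph{Regularity of the shorter tuples.}
Clearly $X'$ is regular. So is $\Mrg_k^\eta X'$: its signed sums over
disjoint sets are signed sums of $X$ over the same sets, with $n$
adjoined to the set containing $k$, if there is one. Finally, let
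$v_1,\dots,v_j$, where $j\leq d-1$, be signed sums of $X'$ over disjoint
sets. Then $v_1,\dots,v_j,x_n$ are linearly independent, and hence so are
$\pi v_1,\dots,\pi v_j$. Thus $\pi X'$ is regular in the
$(d-1)$-dimensional space $x^\perp$.

\smallskip
The induction hypothesis now applies to each term on the right
of~\eqref{eq:N}, and we obtain
$N(X)=N_{n-1,d-1}+(2n-1)N_{n-1,d}=N_{n,d}$.
\end{proof}

It remains to take expectations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X:=(\xi_1,\dots,\xi_n)$. Fix $j\leq d$ signed sums over disjoint
sets $A_1,\dots,A_j$, and put $i_\ell:=|A_1|+\dots+|A_\ell|$. By~(i),
these sums have the joint law of
$S_{i_1},S_{i_2}-S_{i_1},\dots,S_{i_j}-S_{i_{j-1}}$. Since
$\{i_1,\dots,i_j\}$ is contained in a $d$-element subset of $[n]$, they
are almost surely linearly independent by~(ii). There are finitely many
choices of sets and signs, so $X$ is almost surely regular. By~(i) and
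Theorem~\ref{thm:comb},
\[
    2^nn!\;\mathbb E\,h(X)=\mathbb E\,N(X)=N_{n,d}.
\]
This is~\eqref{eq:p}, and~\eqref{eq:q} follows from it
by~\eqref{eq:parity}.
\end{proof}

\section{Convex hulls of random bridges}\label{sec:bridge}

Without the signs, the same argument proves the bridge formula
of~\cite{KVZ17}. A \emph{bridge} is a tuple $X=(x_1,\dots,x_n)$ with
$n\geq2$ and $s_n=0$. Put
$h^{\br}(X):=\ind_{\{0\in\Conv(s_1,\dots,s_{n-1})\}}$, and let
$N^{\br}(X)$ be the sum of $h^{\br}$ over the $n!$ permutations of $X$.
A bridge in dimension $d$ is called \emph{regular} if any $j\leq d$ sums
$\sum_{i\in A_1}x_i,\dots,\sum_{i\in A_j}x_i$ are linearly independent
whenever $A_1,\dots,A_j$ are nonempty, pairwise disjoint, and do not
cover $[n]$. The Stirling numbers $\stirling{n}{k}$ are given by
$\sum_k\stirling{n}{k}z^k=z(z+1)\cdots(z+n-1)$.

\begin{theorem}[Bridges: Combinatorial version]\label{thm:bridge}
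Let $n\geq2$ and $d\geq0$. Every regular bridge $X$ with $n$ steps in
dimension $d$ satisfies
\[
    N^{\br}(X)=N^{\br}_{n,d}:=2\sum_{r\geq0}\stirling{n}{d+2+2r}.
\]
\end{theorem}

\begin{proof}
For $d=0$ both sides equal $n!$, as one sees by setting $z=\pm1$ in the
generating function. For $n=2$ and $d\geq1$ both sides vanish. Let
$n\geq3$ and $d\geq1$, put $m:=n-1$ and $x:=x_n\neq0$, and let $Y$ be a
permutation of $X':=(x_1,\dots,x_m)$. Then $\Ins_k^{+}Y$, $\Mrg_k^{+}Y$
and $\pi Y$ are bridges.

By summation by parts, a bridge has $h^{\br}=1$ exactly when its steps
satisfy a linear relation whose coefficients are nonincreasing and not
all equal. We therefore use the convex set
\[
    C:=\Big\{(a,t)\in\R^m\times\R:\
    a_1\geq\dots\geq a_m,\ \ a_1>a_m,\ \ \sum_ia_iy_i+tx=0\Big\}.
\]
The requirement $a_1>a_m$ again excludes nothing: if all $a_i$ are equal,
the relation reads $(t-a_1)x=0$, so that $t=a_1$ as well.
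Lemma~\ref{lem:cut} for the functions $a_m\leq\dots\leq a_1$ gives
\[
    \sum_{k=0}^mh^{\br}(\Ins_k^{+}Y)
    =h^{\br}(\pi Y)+\sum_{k=1}^mh^{\br}(\Mrg_k^{+}Y).
\]
Summing over the permutations of $X'$ yields
\[
    N^{\br}(X)=N^{\br}(\pi X')+\sum_{k=1}^{n-1}N^{\br}(\Mrg_k^{+}X').
\]
The bridges on the right are regular by the argument given for walks,
because sets that miss an element of $[n-1]$ still miss it after $n$ is
adjoined. By induction,
$N^{\br}(X)=N^{\br}_{n-1,d-1}+(n-1)N^{\br}_{n-1,d}$. This equals
$N^{\br}_{n,d}$, since
$\stirling{n}{k}=\stirling{n-1}{k-1}+(n-1)\stirling{n-1}{k}$.
\end{proof}

Now let $d\geq1$ and $n\geq d+2$, and let $\xi_1,\dots,\xi_n$ be
exchangeable random vectors in $\R^d$. Suppose that, almost surely,
$S_n=0$ and any $d$ of $S_1,\dots,S_{n-1}$ are linearly independent. The
proof of Theorem~\ref{thm:main}, in which now $i_j\leq n-1$, shows that
$(\xi_1,\dots,\xi_n)$ is almost surely a regular bridge. Taking
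expectations in Theorem~\ref{thm:bridge} gives
\[
    \pr\big(0\in\Conv(S_1,\dots,S_{n-1})\big)
    =\frac{2}{n!}\sum_{r\geq0}\stirling{n}{d+2+2r}.
\]

\end{document}
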